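# Totally geodesic finite elements for elastic metrics on closed curves: classification, optimal order and explicit solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Bruveris, Harms and Michor proved that polygons form totally geodesic submanifolds for the scale-invariant $H^1$-metric on closed curves in $\mathbb R^d$, and that polygonal geodesics are solitons. We extend this to all length-weighted elastic metrics and prove a converse. Every consistent totally geodesic discretization is locally polygonal, and so has at best first-order accuracy, unless $d=2$ and the two elastic parameters agree. In that case we also classify these discretizations, and obtain spline spaces of every order. For the scale-invariant $H^1$-metric we solve the geodesic equation, and hence the soliton dynamics, in closed form in every dimension.

## 1. Setting and previous results

Let $d\ge2$ and $S^1=\mathbb R/2\pi\mathbb Z$. We identify a closed Lipschitz immersion $c$, modulo translations, with $q=c_\theta$. The space of such curves is
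$$\mathcal M=\Big\{q\in\mathcal O:\int q\,d\theta=0\Big\},\qquad \mathcal O=\{q\in L^\infty(S^1,\mathbb R^d):\operatorname{ess\,inf}|q|>0\}.$$
Write $v=q/|q|$, $ds=|q|\,d\theta$, $D_s=|q|^{-1}\partial_\theta$, $\ell=\int ds$ and $x^\perp=x-(x\cdot v)v$. For $a,b>0$ and a smooth function $w>0$, the *elastic metric* is
$$G_c(h,h)=w(\ell)\int\Big(a^2(D_sh\cdot v)^2+b^2|(D_sh)^\perp|^2\Big)\,ds. \tag{1}$$
A submanifold, possibly immersed, is *totally geodesic* if geodesics starting tangent to it stay in it for a short time. A geodesic is a *soliton* if its momentum $G_c(c_t,\cdot)$ is at all times a finite sum of delta distributions.

To my knowledge, the best previous results are the following.

* **Totally geodesic finite elements.** For $a=b$ and $w=1/\ell$, Bauer, Bruveris, Harms and Michor [1] proved that the $n$-gons on a uniform grid form a totally geodesic submanifold of dimension $(n-1)d$. Its geodesics are solitons, and they approximate smooth geodesics with error $O(1/n)$ in $W^{1,\infty}$. The authors expected an extension to other elastic metrics. Recent work on discrete Sobolev metrics [5] still cites [1] for this phenomenon. I know of no higher-order totally geodesic elements and no classification in the literature.
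* **Explicit geodesics.** For open curves these are known for all $a,b,d$ [4, 6]. For closed curves they are known for $a=b$ when $d=2$ (Younes, Michor, Shah and Mumford [2]) and when $d=3$ (Needham [3]). Both constructions use Hopf maps, and [4, §3.2] lists them as the only known cases.

## 2. Results

Let $A_1,\dots,A_n$, with $n\ge2$, be a partition of $S^1$ into sets of positive measure. Let $\psi\in L^\infty(S^1,\mathbb R)$ satisfy $\operatorname{ess\,inf}\psi>0$. The associated *polygon space* is
$$\Big\{q\in\mathcal M:\ q=\psi\sum_i \mathbf 1_{A_i}x_i,\ \ x_i\in\mathbb R^d\Big\}.$$
It has dimension $(n-1)d$, and each of its curves has at most $n$ tangent directions. If the $A_i$ are arcs, it consists of the $n$-gons with a fixed parametrization of each edge.

**Theorem 1.** For every metric (1), the geodesic equation on $\mathcal M$ is locally well posed and every polygon space is totally geodesic. If the $A_i$ are arcs, the geodesics in the polygon space are solitons.

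Call the metric *exceptional* if $d=2$ and $a=b$. Identify $\mathbb R^2$ with $\mathbb C$. For a finite-dimensional space $V\subset L^\infty(S^1,\mathbb R)$ put
$$\Pi_V=\{z^2: z\in V+iV\}\cap\mathcal M .$$
We call this a *PH space*, after the Pythagorean-hodograph curves of [7].

**Theorem 2.** Let the metric be exceptional. Every nonempty $\Pi_V$ is totally geodesic of dimension $2\dim V-2$.

In particular, fix $k\ge0$ and a parity of the rotation index. For large $n$ there is a totally geodesic submanifold $\Pi_{n,k}$ of dimension $2n-2$, consisting of closed $C^k$ splines of degree at most $2k+1$, with the following property. Let $c:[0,t_1]\to\mathcal M$ be a geodesic with $C^{k+2}$ initial data and that parity. Then for large $n$ there are geodesics $c^n:[0,t_1]\to\Pi_{n,k}$ with
$$\sup_t\big(\|c-c^n\|_{W^{1,\infty}}+\|c_t-c^n_t\|_{W^{1,\infty}}\big)=O(n^{-k-1}).$$

For plane curves and the metric of [1], this improves the rate $n^{-1}$ to $n^{-k-1}$ with the same number of degrees of freedom.

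The main result is a converse to Theorems 1 and 2. Some hypothesis is needed, because any single geodesic is a totally geodesic submanifold. For $\lambda\in\mathbb R^d$ and $\xi=D_sh$ put
$$Q_\lambda(h,h)=\int\Big[(\lambda\cdot v)\Big(\tfrac12(\xi\cdot v)^2+\big(\tfrac{b^2}{2a^2}-1\big)|\xi^\perp|^2\Big)+(\xi\cdot v)(\lambda\cdot\xi^\perp)\Big]ds. \tag{2}$$
This is the covariant Hessian of the closure constraint $\lambda\cdot\int q$. A submanifold $N$ is *nondegenerate at $c$* if $Q_\lambda$ has rank greater than $10d^2$ on $T_cN$ for every $\lambda\neq0$.

**Theorem 3 (classification).** Let $N\subset\mathcal M$ be finite-dimensional, totally geodesic for a metric (1), and nondegenerate at $c$. Then a neighbourhood of $c$ in $N$ lies in a submanifold $P$ with $T_cP=T_cN+\mathbb Rc$, where

* $P$ is a polygon space if the metric is not exceptional;
* $P$ is a PH space if the metric is exceptional.

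So near $c$, the submanifold $N$ is either open in $P$ or a hypersurface transverse to scaling. The unit-length polygons for $w=1/\ell$ are an example of the second case.

Nondegeneracy holds automatically for approximation schemes. Call a sequence of finite-dimensional submanifolds $N_j$ with points $c_j\in N_j$ *consistent at $c\in\mathcal M$* if $c_j\to c$ in $W^{1,\infty}$ and every smooth $h$ is, modulo constants, an $H^1$-limit of vectors $h_j\in T_{c_j}N_j$.

**Corollary 4 (order barrier).** If the $N_j$ are totally geodesic and consistent at $c$, then $N_j$ is nondegenerate at $c_j$ for all large $j$. If moreover the metric is not exceptional and $c$ is $C^1$, then for all large $j$
$$\|\partial_\theta c-\partial_\theta c_j\|_{L^\infty}\ \ge\ \frac{\min|c_\theta|}{3\dim N_j}.$$

Thus **totally geodesic discretizations of order higher than one in $W^{1,\infty}$ exist if and only if $d=2$ and $a=b$.** In particular, the rate in [1] is optimal exactly when $d\ge3$.

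The last result concerns the metric of [1]. Given $q\neq0$ and $u$ in $\mathbb R^d$, put
$$r=|q|,\quad p=\frac ur,\quad \eta=q\cdot p,\quad \varepsilon=\tfrac12r|p|^2,\quad y=\eta p-\tfrac12|p|^2q,\quad J=qp^T-pq^T .$$
Apply this pointwise to $q=c_\theta$ and $u=c_{t\theta}$. Set $\mu=\int\varepsilon\,d\theta$, $\lambda=\int y\,d\theta$ and $\Omega=\int J\,d\theta$, and form the $(d+3)\times(d+3)$ matrices
$$\Xi=\begin{pmatrix}0&r&\eta&-q^T\\-r&0&\varepsilon&-u^T\\-\eta&-\varepsilon&0&-y^T\\q&u&y&J\end{pmatrix},\quad
A=\begin{pmatrix}0&1&0&0\\-\mu&0&1&0\\0&-\mu&0&\lambda^T\\-\lambda&0&0&0\end{pmatrix},\quad
\hat\Omega=\begin{pmatrix}0_{3\times3}&0\\0&\Omega\end{pmatrix}.$$

**Theorem 5 (explicit geodesics in every dimension).** Let $a=b=1$ and $w=1/\ell$. Every geodesic is $\ell_0e^{\gamma t}$ times a geodesic with $\ell\equiv1$, for constants $\ell_0>0$ and $\gamma\in\mathbb R$. Along a geodesic with $\ell\equiv1$,
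$$\Xi(t,\theta)=U(t)\,\Xi(0,\theta)\,U(t)^T,\qquad U(t)=e^{t\hat\Omega(0)}\,e^{t(A(0)-\hat\Omega(0))}. \tag{3}$$
This geodesic exists exactly as long as the entry $r(t,\cdot)$ given by (3) has positive essential infimum. It is a finite sum $\sum_\omega e^{i\omega t}c_\omega(\theta)$, with real frequencies $\omega$ that generate a group of rank at most $d+1$.

In particular, the motion of a soliton with any number of vertices is given by two matrix exponentials of size $d+3$. Up to scale, it is quasi-periodic.

Theorems 1 and 2 have short proofs, and the second rests on the square root map of [2]. The main contributions are Theorem 3, Corollary 4 and Theorem 5. We do not classify degenerate submanifolds, and Theorem 5 concerns the initial value problem only.

## 3. The connection and the proof of Theorem 1

### 3.1 The cone

As in [4], we view (1) as an $L^2$-metric on maps into a cone. Put $\beta=2a/b$ and $\rho=|q|^{1/2}$. Give $C=\mathbb R^d\setminus\{0\}$ the metric
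$$g=d\rho^2+\beta^{-2}\rho^2|dv|^2 .$$
Then $G=4a^2w(\ell)\langle\cdot,\cdot\rangle$, where $\langle X,Z\rangle=\int g_q(X,Z)\,d\theta$. The exceptional case is $d=\beta=2$.

Identify $T_qC$ isometrically with Euclidean $\mathbb R^d$ by $(\delta\rho,\delta v)\mapsto\delta\rho\,v+\beta^{-1}\rho\,\delta v$. This trivialization is parallel along rays, and $\partial_\rho$ corresponds to $v$. We call multiples of $v$ *radial*.

Let $Y_\lambda$ be the gradient of the function $\lambda\cdot q=\rho^2\lambda\cdot v$, and let $H_\lambda=\nabla Y_\lambda$ be its Hessian. The standard warped product formulas give
$$Y_\lambda=\rho\big(2(\lambda\cdot v)v+\beta\lambda^\perp\big),\qquad \nabla_x\partial_\rho=x^\perp/\rho, \tag{4}$$
$$H_\lambda=2(\lambda\cdot v)\,vv^T+\beta\big(v(\lambda^\perp)^T+\lambda^\perp v^T\big)+(2-\beta^2)(\lambda\cdot v)(I-vv^T), \tag{5}$$
$$R(x,x')z=\frac{\beta^2-1}{\rho^2}\big((x'^\perp\cdot z^\perp)x^\perp-(x^\perp\cdot z^\perp)x'^\perp\big). \tag{6}$$
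At each point, $\lambda\mapsto Y_\lambda$ is a linear isomorphism. Also
$$H_\lambda v=Y_\lambda/\rho,\qquad \nabla_{\partial_\rho}H_\lambda=0. \tag{7}$$
The cone is flat exactly when $d=2$ or $\beta=1$. The dilations $q\mapsto\kappa q$ are homotheties, and they preserve $\nabla$ and each $Y_\lambda$.

**Lemma 6.**

(i) For fixed $v$, the matrices $H_\lambda(v)$, $\lambda\in\mathbb R^d$, have no common invariant subspace other than $0$ and $\mathbb R^d$.

(ii) In the non-exceptional case, if $H_\lambda(v_1)$ and $H_\lambda(v_2)$ are similar for every $\lambda$, then $v_1=v_2$.

*Proof.* (i) The matrix $H_v$ has eigenvalue $2$ on $\mathbb Rv$ and eigenvalue $2-\beta^2$ on its orthogonal complement. So a nonzero invariant subspace contains $v$ or a unit vector $e\perp v$. For every such $e$ we have $H_ee=\beta v$ and $H_ev=\beta e$. Hence the subspace is $\mathbb R^d$.

(ii) We have $\operatorname{tr}H_\lambda=\tau\,\lambda\cdot v$ with $\tau=2+(d-1)(2-\beta^2)$. This settles the case $\tau\ne0$.

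If $\tau=0$, then $d\ge3$ because the metric is not exceptional, and $2-\beta^2=-2/(d-1)$. Take $\lambda=v_1$. The spectrum of $H_\lambda(v_1)$ is $\{2,-2/(d-1)\}$. On vectors orthogonal to $v_1$ and $v_2$, the matrix $H_\lambda(v_2)$ has the eigenvalue $-2(v_1\cdot v_2)/(d-1)$, whose modulus is at most $1$. Hence $v_1\cdot v_2=1$. ∎

### 3.2 The space of closed curves

Composition with a smooth function is a smooth operation on the relevant open subsets of $L^\infty$ [1, Appendix A]. So $\nabla,R,Y_\lambda,H_\lambda$, applied pointwise in $\theta$, are smooth objects on $\mathcal O$. The connection $\nabla$ is the Levi-Civita connection of $\langle\cdot,\cdot\rangle$, and $R$ is its curvature. By (5), the form (2) is $Q_\lambda(X,Z)=\langle H_\lambda X,Z\rangle$.

The space $T_q\mathcal M$ is the orthogonal complement of the $d$-dimensional space $\mathcal Y=\{Y_\lambda:\lambda\in\mathbb R^d\}$. Define a positive definite matrix $\Gamma$ by $\lambda\cdot\Gamma\nu=\langle Y_\lambda,Y_\nu\rangle$. Let $\nabla^1$ be the induced connection on $\mathcal M$, which is the Levi-Civita connection for $w=1$. For vector fields $X,Z$ tangent to $\mathcal M$, differentiating $\langle Y_\lambda,Z\rangle=0$ gives
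$$\nabla_XZ=\nabla^1_XZ+Y_{B(X,Z)},\qquad \lambda\cdot\Gamma B(X,Z)=-Q_\lambda(X,Z). \tag{8}$$

Let $E=\frac12\rho\,\partial_\rho$ be the generator of dilations. It is tangent to $\mathcal M$, and it satisfies $\nabla_XE=X/2$ and $\operatorname{grad}\ell=4E$. By the formula for a conformal change, the Levi-Civita connection of $G$ is
$$\nabla^w_XZ=\nabla^1_XZ+\frac{2w'(\ell)}{w(\ell)}\Big(\langle X,E\rangle Z+\langle Z,E\rangle X-\langle X,Z\rangle E\Big). \tag{9}$$
The geodesic equation therefore has the form
$$\nabla_t\dot q=Y_{B(\dot q,\dot q)}+\alpha_1\dot q+\alpha_2E. \tag{10}$$
Here $\alpha_1,\alpha_2$ are smooth real functions on $T\mathcal M$, independent of $\theta$, and they vanish when $w=1$.

**Proof of Theorem 1.** Equation (10) is a smooth second-order ODE on $\mathcal M$, which is an open subset of a Banach space. So it is locally well posed, with smooth dependence on the data.

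Write (10) in the linear coordinate $q$ and freeze the values of $B,\alpha_1,\alpha_2$. It then expresses $\ddot q(\theta)$ as a function of $(q(\theta),\dot q(\theta))$. By dilation invariance, this function is positively homogeneous of degree one. So if $q$ and $\dot q$ have the form $\psi\sum\mathbf 1_{A_i}x_i$, then so does $\ddot q$. The ODE therefore restricts to the polygon space, which is totally geodesic by uniqueness.

In linear coordinates the covector $g_q(\dot q,\cdot)$ is homogeneous of degree zero, so it equals a constant $p_i$ on $A_i$. If $A_i=[\theta_i,\theta_{i+1})$, then
$$G_c(c_t,h)=4a^2w(\ell)\sum_i(p_{i-1}-p_i)\cdot h(\theta_i).\qquad∎$$

## 4. Proof of Theorem 2

For $d=\beta=2$, the substitution $q=z^2$ of [2] is a local diffeomorphism of $\mathcal O$. In the coordinate $z$,
$$g=|dz|^2,\qquad Y_\lambda=2\lambda\bar z,\qquad H_\lambda x=2\lambda\bar x,\qquad E=z/2. \tag{11}$$
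Equation (10) becomes $\ddot z=2B\bar z+\alpha_1\dot z+\frac12\alpha_2z$. The space $V+iV$ is closed under conjugation and complex scalar multiplication, so this equation preserves it. The constraint $\int z^2=0$ is regular on $V+iV$, because its derivative in the direction $\lambda\bar z$ is $2\ell\lambda$. This proves the first assertion.

Now take continuous branches $z_0=\sqrt{c_\theta(0,\cdot)}$ and $\zeta_0=c_{t\theta}(0,\cdot)/(2z_0)$ on $\mathbb R$. They are $C^{k+1}$ and satisfy $\int_0^{2\pi}z_0^2=\int_0^{2\pi}z_0\zeta_0=0$. They are periodic if the rotation index is even and antiperiodic if it is odd.

Let $V_n$ be the space of periodic, respectively antiperiodic, real $C^{k-1}$ splines of degree $k$ with knots $2\pi\mathbb Z/n$, restricted to $[0,2\pi)$. For $k=0$ these are step functions. The B-spline basis shows that $\dim V_n=n$. Put $\Pi_{n,k}=\Pi_{V_n}$. Its elements are closed $C^k$ splines of degree at most $2k+1$.

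Spline quasi-interpolation [8] commutes with translations of the grid and approximates $C^{k+1}$ functions uniformly to order $\delta=n^{-k-1}$. It gives $\tilde z,\tilde\zeta\in V_n+iV_n$ within $O(\delta)$ of $z_0,\zeta_0$. It remains to restore the two constraints. Put $K=\int\tilde z^2=O(\delta)$ and $L=\int|\tilde z|^2=\ell+O(\delta)$, and define
$$z_n=\tilde z-\frac{K}{L+\sqrt{L^2-|K|^2}}\,\overline{\tilde z},\qquad \zeta_n=\tilde\zeta-\frac{\int z_n\tilde\zeta}{\int|z_n|^2}\,\bar z_n .$$
Both functions lie in $V_n+iV_n$ and are within $O(\delta)$ of $z_0,\zeta_0$. Direct substitution gives $\int z_n^2=\int z_n\zeta_n=0$.

So for large $n$, the pair $(z_n^2,2z_n\zeta_n)$ is tangent to $\Pi_{n,k}$ and lies within $O(\delta)$ of the initial data. The flow of (10) is smooth and has open domain. Hence the corresponding geodesic exists on $[0,t_1]$ and stays within $O(\delta)$ of $c$, together with its velocity. It lies in $\Pi_{n,k}$ because $V_n+iV_n$ is closed and preserved by the equation. ∎

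## 5. Proof of Theorem 3

We use the standard criterion that $N$ is totally geodesic if and only if the connection preserves vector fields tangent to $N$.

In the non-exceptional case, the plan is to show that the evaluations $q\mapsto q(\theta)$ on $N$ are independent unless they are proportional. A dimension count then finishes the proof. This plan is modelled on Dedekind's independence of characters. The use of a parallel osculating space comes from reduction of codimension [9], and the count in Step 1 below is a variant of the slice rank argument [10].

### 5.1 Removing the weight

**Lemma 7.** After shrinking $N$ around $c$, there is a submanifold $\tilde N\supset N$ that is totally geodesic for $\nabla^1$ and has $T_c\tilde N=T_cN+\mathbb RE$.

*Proof.* By (9), $\nabla^1_XZ\in TN+\mathbb RE$ for vector fields $X,Z$ tangent to $N$.

Suppose $E\in T_cN$. By (9), $\nabla^w_XE$ is a multiple of $X$. So the component $E'$ of $E$ normal to $N$ satisfies $\nabla_X^wE'\in TN$, and $G(E',E')$ is locally constant on $N$. Thus $E$ is tangent to $N$ near $c$, and we take $\tilde N=N$.

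Otherwise let $\tilde N$ be the union of the dilates $\kappa N$ for $\kappa$ near $1$. Its second fundamental form for $\nabla^1$ vanishes along $N$, by the first line of the proof and $\nabla^1_XE=X/2$. Dilations preserve $\nabla^1$, so it vanishes everywhere. ∎

Since $T_c\tilde N\supset T_cN$, the submanifold $\tilde N$ is nondegenerate at $c$. Nondegeneracy is an open condition, because it suffices to test unit vectors $\lambda$. So from now on **$w=1$, and $N$ is connected and nondegenerate at every point.** We must show that near $c$ it is open in a polygon space or a PH space.

### 5.2 The curvature identity

Write $T=TN$ and $\hat T=T\oplus\mathcal Y$. This sum is orthogonal and has rank $\dim N+d$. For vector fields $X,X',Z$ tangent to $N$, equation (8) gives $\nabla_XZ\in\hat T$ and $\nabla_X\nabla_{X'}Z\equiv H_{B(X',Z)}X$ modulo $\hat T$. Therefore
$$R(X,X')Z\equiv H_{B(X',Z)}X-H_{B(X,Z)}X'\pmod{\hat T}. \tag{12}$$

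Fix $q\in N$ and a linear functional $\phi$ on $T_q\mathcal O$ that vanishes on $\hat T$. Put
$$T_\phi=\{X\in T:\ \phi(H_\lambda X)=0\text{ for all }\lambda\}.$$
This subspace has codimension at most $d$ in $T$.

**Lemma 8.**

(i) $\phi(R(X,X')Z)=0$ for $X,X'\in T_\phi$ and $Z\in T$.

(ii) Suppose that a subspace $T'\subset T_\phi$ has codimension at most $10d^2$ in $T$, and that $\phi(R(X,X')Z)=0$ for all $X'\in T'$ and $X,Z\in T$. Then $T_\phi=T$.

(iii) If $C$ is flat, then $H_\lambda T\subset\hat T$ for all $\lambda$.

*Proof.* Part (i) follows from (12).

For (ii), fix $X\in T$ and choose $\mu$ with $\mu\cdot\Gamma\nu=\phi(H_\nu X)$ for all $\nu$. For $X'\in T'$ and $Z\in T$, equations (12) and (8) give
$$0=\phi(H_{B(X',Z)}X)=-Q_\mu(X',Z).$$
So $Q_\mu$ has rank at most $10d^2$ on $T$. Nondegeneracy gives $\mu=0$, that is, $X\in T_\phi$.

For (iii), apply (ii) with $T'=T_\phi$ to every $\phi$. ∎

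### 5.3 The exceptional case

Work near $c$ in the coordinate $z$ of (11), starting from any measurable square root of $c_\theta$. In this coordinate $\nabla$ is the ordinary derivative.

By (8) and Lemma 8(iii), derivatives of sections of $\hat T$ along $N$ are again sections of $\hat T$. So $\hat T$ is a fixed finite-dimensional real subspace $W\subset L^\infty(S^1,\mathbb C)$.

The operators $H_\lambda$ are constant. Differentiating the relation $H_\lambda Z\in W$ in the direction $X$ therefore gives $H_\lambda Y_{B(X,Z)}\in W$. The values of $B$ on $T$ span $\mathbb R^2$, since otherwise $Q_\nu$ would vanish on $T$ for some $\nu\ne0$. Hence $H_\lambda W\subset W$.

Thus $W$ is closed under $x\mapsto\lambda\bar x$ for every $\lambda\in\mathbb C$. It follows that $W=V+iV$, where $V$ is the space of real functions in $W$. At each point of $N$ we have $2\bar z=Y_1\in W$, so $N\subset\Pi_V$. Finally, $\dim N=\dim W-2=\dim\Pi_V$. This proves Theorem 3 in the exceptional case.

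### 5.4 The non-exceptional case

To evaluate $L^\infty$ functions at points, we use the Gelfand isomorphism between $L^\infty(S^1)$ and the continuous functions on a compact space $\Sigma$. Evaluation at $\sigma\in\Sigma$ is bounded and linear, and it commutes with composition by continuous functions. So $q\mapsto q(\sigma)$ is a smooth map $N\to C$, and all the pointwise formulas above hold at $\sigma$.

Write $\sigma\sim\sigma'$ if there is a constant $\kappa>0$ such that $q(\sigma)=\kappa q(\sigma')$ for all $q\in N$.

It suffices that this identity hold on a nonempty open subset of $N$. Indeed, along any geodesic of $N$, both $q(\sigma)$ and $\kappa q(\sigma')$ solve the same ODE $\nabla_t\dot x=Y_{B(t)}(x)$ in $C$. So the set where the two maps have the same 1-jet is open as well as closed, and $N$ is connected.

**Proposition 9.** If $\sigma_1,\dots,\sigma_m$ are pairwise inequivalent, then the evaluation map
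$$\mathrm{ev}:\hat T_q\to\mathcal E_q:=\bigoplus_{i=1}^mT_{q(\sigma_i)}C$$
is onto for all $q$ in an open dense subset of $N$.

*Proof.* Surjectivity is an open condition, so only density is at issue. We use induction on $m$. For $m=1$, the subspace $\mathcal Y$ already maps onto.

Let $m\ge2$ and suppose density fails. By induction and lower semicontinuity of rank, there is a nonempty open set $N_0\subset N$ on which:

* $\mathrm{ev}$ has constant rank and is not onto;
* evaluation of $\hat T$ at any $m-1$ of the points is onto;
* $T^\circ=\{X\in T:X(\sigma_m)=0\}$ has constant dimension.

Give $\mathcal E$ the direct sum of the pulled-back metrics and connections. Then $\mathrm{ev}$ commutes with $\nabla$. Over $N_0$ let $\mathcal R=(\mathrm{ev}\,\hat T)^\perp$, a nonzero subbundle of $\mathcal E$. We regard $\phi=(\phi_i)\in\mathcal R$ as the functional $X\mapsto\sum_i\phi_i\cdot X(\sigma_i)$, which vanishes on $\hat T$. The second condition on $N_0$ has two consequences.

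**(a)** If one component of $\phi\in\mathcal R$ vanishes, then $\phi=0$.

**(b)** The image of $T^\circ$ in $\bigoplus_{i<m}\mathbb R^d$ has codimension at most $2d$. The image of $T^\circ\cap T_\phi$ has codimension at most $3d$.

**Step 1: $\mathrm{ev}(H_\lambda T)\subset\mathrm{ev}\,\hat T$, and $\mathcal R$ is parallel.**

If $C$ is flat, the inclusion follows from Lemma 8(iii). Otherwise $d\ge3$ and $\beta\ne1$. Fix $\phi\in\mathcal R_q$ and put $I=\{i<m:\phi_i^\perp\neq0\}$. We first show that $|I|\le9d$.

For $i\in I$ choose a unit vector $e_i$ orthogonal to $v(\sigma_i)$ and $\phi_i$. Let $L_1$ be the space of $s\in\mathbb R^I$ such that $(s_i\phi_i^\perp)_{i\in I}$, extended by zero, lies in the image of $T^\circ\cap T_\phi$. Define $L_2$ in the same way with $e_i$ in place of $\phi_i^\perp$. By (b), both spaces have codimension at most $3d$ in $\mathbb R^I$. Lemma 8(i) with $Z=X'$, together with (6), gives
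$$\sum_{i\in I}\frac{|\phi_i^\perp|^2}{\rho(\sigma_i)^2}\,s_iu_i^2=0\qquad(s\in L_1,\ u\in L_2).$$
A quadratic form that vanishes on a subspace of codimension at most $3d$ has rank at most $6d$. So every $s\in L_1$ has at most $6d$ nonzero entries. A $j$-dimensional subspace of $\mathbb R^I$ contains a vector with at least $j$ nonzero entries. Hence $\dim L_1\le6d$, and $|I|\le9d$.

Now let $T'$ consist of those $X'\in T^\circ\cap T_\phi$ that vanish at $\sigma_i$ for all $i\in I$. Its codimension in $T$ is at most $2d+9d^2\le10d^2$. For $X'\in T'$, every term of $\phi(R(X,X')Z)$ vanishes by (6), because for each $i$ either $X'(\sigma_i)=0$ or $\phi_i$ is radial. Lemma 8(ii) gives $T_\phi=T$. This proves the inclusion.

Since $\nabla_XZ\in\hat T$ and $\nabla_XY_\lambda=H_\lambda X$, the subbundle $\mathrm{ev}\,\hat T$ is parallel. So is its orthogonal complement $\mathcal R$.

**Step 2: if $C$ is not flat, then $m\le2d+1$.**

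Suppose $m-1>2d$. By (b), at any given point there is an $i<m$ such that evaluation at $\sigma_i$ maps $T^\circ$ onto $\mathbb R^d$. This remains true on an open neighbourhood, where we now work.

A parallel subbundle is invariant under curvature. So for $\phi\in\mathcal R$ and $X,X'\in T^\circ$ we have $R(X,X')\phi\in\mathcal R$. Its $m$-th component vanishes, so it is zero by (a). Thus $R(x,x')\phi_i=0$ for all $x,x'\in\mathbb R^d$, and $\phi_i$ is radial by (6).

Take a nowhere vanishing local section $\phi$ of $\mathcal R$. By (a), $\phi_i=f\partial_\rho$ with $f\neq0$. Since $\nabla_X\phi\in\mathcal R$, its $i$-th component is also radial. By (4), $fX(\sigma_i)^\perp=0$ for all $X\in T$. This contradicts the choice of $i$.

**Step 3: $H_\lambda\mathcal R\subset\mathcal R$ for all $\lambda$.**

Fix $q\in N_0$, $\phi\in\mathcal R_q$ and $\lambda$. Choose $\mu$ with $\mu\cdot\Gamma\nu=\phi(H_\lambda Y_\nu)$ for all $\nu$. Since $H_\lambda$ is symmetric, Step 1 reduces the claim to showing $\mu=0$.

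Let $Z$ be a vector field tangent to $N$. By Step 1, $\mathrm{ev}(H_\lambda Z)$ is a section of the parallel bundle $\mathrm{ev}\,\hat T$. So $\phi$ annihilates
$$\nabla_X(H_\lambda Z)=(\nabla_XH_\lambda)Z+H_\lambda\nabla^1_XZ+H_\lambda Y_{B(X,Z)}.$$
It also annihilates the middle term, by Step 1. With (8) this gives $Q_\mu(X,Z)=\phi((\nabla_XH_\lambda)Z)$. By (7), it follows that
$$Q_\mu(X,\cdot)=0\text{ on }T\quad\text{whenever }X\in T\text{ is radial at }\sigma_1,\dots,\sigma_m. \tag{13}$$
In particular, $Q_\mu$ has rank at most $md$ on $T$. If $m\le2d+1$, then $md\le10d^2$, so $\mu=0$.

If $m>2d+1$, then $C$ is flat by Step 2. By (b) there is an $X\in T^\circ$ that is radial at all the $\sigma_i$ and nonzero at some $\sigma_j$. By Lemma 8(iii), $H_\mu X\in\hat T$, and by (13) it is orthogonal to $T$. So $H_\mu X=Y_\nu$ for some $\nu$. Evaluating at $\sigma_m$ gives $\nu=0$. Evaluating at $\sigma_j$ and using (7) then gives $Y_\mu(\sigma_j)=0$, so $\mu=0$.

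**Step 4: $\sigma_1\sim\sigma_2$.**

By (a), the projections of $\mathcal R_q$ to the first and second summands are injective. By Step 3 they intertwine the operators $H_\lambda$, so they are isomorphisms by Lemma 6(i). Lemma 6(ii) now gives $v(\sigma_1)=v(\sigma_2)$ on $N_0$. Call this common map $\mathbf v:N_0\to S^{d-1}$, and put $\rho_i=\rho(\sigma_i)$.

The angular part of the geodesic equation (10) at $\sigma_i$ is
$$\ddot{\mathbf v}^\perp+2\frac{\dot\rho_i}{\rho_i}\dot{\mathbf v}=\beta^2B(\dot q,\dot q)^\perp,\qquad i=1,2. \tag{14}$$
If $d\mathbf v$ vanished on all of $N_0$, then by (14) and polarization $B$ would take values in the line $\mathbb R\mathbf v$. By (8), this contradicts nondegeneracy. So $d\mathbf v\ne0$ on some nonempty connected open set.

Subtracting the two equations (14) gives
$$d\log(\rho_1/\rho_2)(X)\;d\mathbf v(X)=0\qquad\text{for every }X\in T.$$
On that open set, the vectors $X$ with $d\mathbf v(X)\ne0$ are dense in each tangent space. So $\rho_1/\rho_2$ is constant there. Hence $\sigma_1\sim\sigma_2$, contrary to the hypothesis. ∎

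**End of the proof of Theorem 3.** By Proposition 9, the number $n$ of equivalence classes is finite and satisfies $nd\le\dim N+d$.

Put $\psi=|c_\theta|$. Two points of $\Sigma$ are equivalent exactly when all the continuous functions $q/\psi$, for $q\in N$, agree at them. So the classes are closed. There are finitely many, so they are also open. Their indicator functions are therefore idempotents of $L^\infty$, and they correspond to a partition $A_1,\dots,A_n$ of $S^1$ into sets of positive measure.

Every $q\in N$ has the form $\psi\sum\mathbf 1_{A_i}x_i$. So $N$ lies in a polygon space of dimension $(n-1)d\le\dim N$, and is therefore open in it. ∎

## 6. Proof of Corollary 4

Suppose that, along a subsequence, there are unit vectors $\lambda_j$ such that $Q_{\lambda_j}$ has rank at most $10d^2$ on $T_{c_j}N_j$. We may assume $\lambda_j\to\lambda$.

The form (2) is jointly continuous in $\lambda$, in $c\in W^{1,\infty}$ and in $h\in H^1$. Pass to the limit in determinants of size $10d^2+1$. This shows that $Q_\lambda$ at $c$ has rank at most $10d^2$ on smooth $h$. By density, the same bound holds on all $L^2$ fields $h_\theta$ with mean zero. So $Q_\lambda$ has finite rank on all $L^2$ fields.

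But $Q_\lambda$ is represented by multiplication by $H_\lambda$. By (7), this operator is injective on the infinite-dimensional space of radial fields. This contradiction proves the first assertion.

In the non-exceptional case, Theorem 3 now shows that the unit tangent $v_j$ of $c_j$ takes at most $n$ values, where $(n-1)d\le\dim N_j+1$. Since $\dim N_j>10d^2$, we have $n\le\dim N_j$.

The set $v(S^1)$ is connected. Since $\int v\,ds=0$, it contains a vector orthogonal to $v(0)$. So $|v(\theta)-v(0)|$ takes every value in $[0,\sqrt2]$. On the other hand, $v(S^1)$ is covered by $n$ closed balls of radius $\|v-v_j\|_\infty$. Therefore
$$\sqrt2\le2n\|v-v_j\|_\infty\le\frac{4n\,\|\partial_\theta c-\partial_\theta c_j\|_\infty}{\min|c_\theta|}.$$
Since $2\sqrt2<3$, the bound follows. ∎

## 7. Proof of Theorem 5

The metric $|dq|^2/|q|$ is the Jacobi metric of the Kepler problem at zero energy. The entries of $\Xi$ are the classical generators of that problem's $\mathfrak{so}(d+1,2)$ dynamical symmetry; see [11]. The key observation is that the length and the closure constraint are integrals of such generators. The product of two exponentials in (3) parallels the formula for Stiefel geodesics in [12]. The proof is a direct computation and does not rely on these references.

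**Splitting off the length.** Write $q=\ell\bar q$. Since $\int|\bar q|\,d\theta=1$,
$$\frac1\ell\int\frac{|\dot q|^2}{|q|}\,d\theta=\Big(\frac{\dot\ell}{\ell}\Big)^2+\int\frac{|\dot{\bar q}|^2}{|\bar q|}\,d\theta .$$
So $\mathcal M$ is the Riemannian product of a line, with coordinate $\log\ell$, and the submanifold $\{\ell=1\}$. This proves the first assertion. From now on $\ell\equiv1$.

**A closed linear system.** In the linear coordinate $q$ we have $g=|dq|^2/(4r)$, $Y_\nu=4r\nu$, $E=q$ and $\nabla_t\dot q=\dot u-y$. Also $\langle\dot q,E\rangle=0$ and $\langle\dot q,\dot q\rangle=\mu/2$. By (8) and (9), the geodesic equation is
$$\dot u=y-\mu q-r\lambda .$$
Here the multiplier equals $\lambda=\int y\,d\theta$ because $\int\dot u=\int q=0$ and $\int r=1$. This agrees with the geodesic equation in [1]. Equivalently,
$$\dot q=rp,\qquad \dot p=-\big(\tfrac12|p|^2+\mu\big)\frac qr-\lambda .$$
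Differentiating the definitions of $r,\eta,\varepsilon,y,J$ gives
$$\begin{aligned}
\dot r&=\eta, &\dot\eta&=\varepsilon-\mu r-\lambda\cdot q, &\dot\varepsilon&=-\mu\eta-\lambda\cdot u,\\
\dot q&=u, &\dot u&=y-\mu q-r\lambda, &\dot y&=-\mu u-\eta\lambda+J\lambda,\\
\dot J&=\lambda q^T-q\lambda^T .
\end{aligned} \tag{15}$$
The only identity that is not immediate is the one for $\dot y$. In the expression $\eta\dot p-(p\cdot\dot p)q$, the multiple of $q$ in $\dot p$ cancels. Hence
$$\begin{aligned}\dot y&=\dot\eta\,p+\eta\dot p-(p\cdot\dot p)q-\varepsilon p\\&=-(\mu r+\lambda\cdot q)p-\eta\lambda+(\lambda\cdot p)q=-\mu u-\eta\lambda+J\lambda .\end{aligned}$$
Block multiplication shows that (15) is exactly
$$\dot\Xi=A(t)\,\Xi+\Xi\,A(t)^T. \tag{16}$$

**The coefficients.** Integrate (15) in $\theta$, using $\int q=\int u=0$ and $\int\eta=\dot\ell=0$. This gives
$$\dot\mu=0,\qquad\dot\Omega=0,\qquad\dot\lambda=\Omega\lambda .$$
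Since $\Omega$ is skew-symmetric, $A(t)=e^{t\hat\Omega}A(0)e^{-t\hat\Omega}$. So the matrix $U$ in (3) satisfies $\dot U=A(t)U$ and $U(0)=I$. Formula (3) follows from uniqueness for the linear equation (16).

**Lifespan.** Formula (3) defines $\Xi(t,\cdot)$ as an analytic $L^\infty$-valued function of all $t\in\mathbb R$. Suppose that $\operatorname{ess\,inf}r>0$ at a finite endpoint of the maximal interval of existence. Then $(q,u)$ converges in $T\mathcal M$ at that endpoint, so the geodesic extends, which is a contradiction. Conversely, $\operatorname{ess\,inf}r>0$ as long as the geodesic exists.

**Quasi-periodicity.** By analyticity, the following identities persist for all real $t$, where $\|J\|$ is the Frobenius norm:
$$\int r\,d\theta=1,\qquad |q|^2=r^2,\qquad |y|^2=\varepsilon^2,\qquad |u|^2=2r\varepsilon=\eta^2+\tfrac12\|J\|^2 .$$
If $r+\varepsilon$ vanished at some $(t,\theta)$, these identities would force $\Xi(t,\theta)=0$. That is impossible, because $U(t)$ is invertible and $\Xi(0,\theta)\neq0$. So $r+\varepsilon>0$ and $r\varepsilon\ge0$, which give $r\ge0$. Hence $\|q(t)\|_{L^1}=1$ for all real $t$.

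By (3), $q(t)$ is an exponential polynomial with values in a finite-dimensional space. Since it is bounded on $\mathbb R$, it is a finite sum $\sum_\omega e^{i\omega t}q_\omega$ with real $\omega$.

Its exponents lie in the additive group generated by the eigenvalues of $\Omega$ and of $A(0)-\hat\Omega$. The matrix $A(0)-\hat\Omega$ is skew-adjoint for the nondegenerate quadratic form $2x_1x_3-x_2^2+|x'|^2$ on $\mathbb R^3\times\mathbb R^d$. Both spectra are therefore symmetric under negation. So the group has at most
$$\Big\lfloor\frac d2\Big\rfloor+\Big\lfloor\frac{d+3}2\Big\rfloor=d+1$$
generators. Integrating $q$ in $\theta$ completes the proof. ∎
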